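\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{setup}[equation]{Setup}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{\upshape(\arabic{enumi})}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\EG}{\mathrm{E}\Gamma}
\newcommand{\Eub}{\underline{\mathrm{E}}}
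\newcommand{\CP}{\C\mathrm{P}}
\newcommand{\Cs}{\mathrm{C}^*}
\newcommand{\Dn}{\mathrm{D}\nu}
\newcommand{\Sn}{\mathrm{S}\nu}
\newcommand{\Th}{\mathrm{Th}\,\nu}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\un}{\underline}

\title{The range of the submanifold transfer\\ in generalized group homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N\subset M$ be a submanifold of codimension $k$ with trivialized normal bundle. Nitsche, Schick and Zeidler extended the transfer $E_*(M)\to E_{*-k}(N)$ to the homology of the fundamental groups in a number of cases, and asked how far this is possible. We answer this for all multiplicative homology theories $E$ and all $k$. Under their stronger set of homotopy hypotheses, the extension always exists for $k=2$. It always exists for $k=3$ if and only if $E$ is complex orientable, and for $k\ge4$ if and only if $E$ is a sum of ordinary homology theories. In complex K-homology we extend the transfer further, to the classifying space for proper actions, in the whole possible range $k\le3$. This leads to a codimension three obstruction to positive scalar curvature. The corresponding obstruction fails in real K-theory for $k\geq 3$ and in complex K-theory for $k\ge4$, even if arbitrarily many homotopy groups of $M$ and $N$ vanish.
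\end{abstract}

\section{Introduction}

A submanifold can prevent the ambient manifold from carrying positive scalar curvature. The model result goes back to Gromov and Lawson \cite{GL83}; the following version is due to Hanke, Pape and Schick \cite{HPS}. We write $\alpha(N)\in\KO_*(\Cs\pi_1N)$ for the Rosenberg index and $\alpha_\C(N)$ for its complex counterpart.

\begin{theorem}\label{thm:HPS}
Let $M$ be a closed connected spin manifold and $N\subset M$ a closed connected submanifold with trivial normal bundle of rank two. Suppose that $\pi_1N\to\pi_1M$ is injective, that $\pi_2N\to\pi_2M$ is surjective, and that $\alpha(N)\ne0$. Then no metric on $M$ has positive scalar curvature.
\end{theorem}

Kubota showed that here $\alpha(N)$ is the image of $\alpha(M)$ under a homomorphism between the K-theory groups of the maximal group $\Cs$-algebras; see \cite{KS,Ku}. Zeidler \cite{Ze} had obtained such a homomorphism in codimension one.

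Nitsche, Schick and Zeidler \cite{NSZ} placed these results in a general framework. Call $(M,N)$ a \emph{pair of codimension $k$} if $M$ is a closed connected smooth manifold and $N$ is a closed connected submanifold of that codimension. Call it \emph{framed} if the normal bundle $\nu$ is trivialized. Put $\Gamma=\pi_1M$ and let $\pi\le\Gamma$ be the image of $\pi_1N$. A framing, or an $E$-orientation of $\nu$, defines the \emph{classical transfer} $\tau_{M,N}$ in a homology theory $E$. The problem is to complete the diagram
\begin{equation}\label{eq:main}
\begin{tikzcd}
E_*(M)\ar[r]\ar[d,"\tau_{M,N}"]&E_*(\B\Gamma)\ar[r]\ar[d,dashed]&E^\Gamma_*(\Eub\Gamma)\ar[d,dashed]\\
E_{*-k}(N)\ar[r]&E_{*-k}(\B\pi)\ar[r]&E^\pi_{*-k}(\Eub\pi),
\end{tikzcd}
\end{equation}
whose last column requires an equivariant theory. We say that the transfer \emph{extends} if some homomorphism makes the left square commute.

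Two sets of hypotheses are used in \cite{NSZ}. We call a pair of codimension $k\ge2$
\begin{itemize}
\item \emph{admissible} if $\pi_jM=0$ for $2\le j<k$ and $\pi_kN\to\pi_kM$ is surjective;
\item \emph{strongly admissible} if, in addition, $\pi_1N\to\pi_1M$ is injective and $\pi_jN=0$ for $2\le j<k$.
\end{itemize}
For framed pairs, the following is known. In ordinary homology the transfer extends for all admissible pairs (Engel \cite{En} and \cite[Theorem~5.1]{NSZ}). In complex oriented theories it extends for admissible pairs with $k=2$ and for strongly admissible pairs with $k=3$ \cite[Theorems~5.11 and~5.12]{NSZ}. For strongly admissible pairs with $k=2$ no orientation is needed, and the last column exists as well \cite[Theorem~5.15]{NSZ}. The last three results assume that $E$ has certain ``lf-restrictions''. The authors of \cite{NSZ} set the diagram for KO-homology in higher codimension as their eventual goal, and they ask where the frontier lies.

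\medskip

Our first result locates the frontier. Call a spectrum \emph{ordinary} if it is equivalent to a wedge of suspensions of Eilenberg--Mac\,Lane spectra. Ring spectra are understood to be associative and commutative up to homotopy.

\begin{theorem}[see Corollary~\ref{cor:sufficient} and Section~\ref{sec:apply}]\label{thm:A}
Let $E$ be a ring spectrum and $k\ge2$. The transfer in $E$-homology extends for all admissible, respectively all strongly admissible, framed pairs of codimension $k$ if and only if $E$ satisfies the condition in the following table.
\begin{center}\upshape
\begin{tabular}{l|ccc}
&$k=2$&$k=3$&$k\ge4$\\\hline
admissible&complex orientable&ordinary&ordinary\\
strongly admissible&no condition&complex orientable&ordinary
\end{tabular}
\end{center}
The entries ``ordinary'' and ``no condition'' are valid for arbitrary spectra.
\end{theorem}

The sufficiency is essentially that of \cite{NSZ}, except that we remove the assumption on lf-restrictions. The necessity is the new part.

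\medskip

For index theory the last column of \eqref{eq:main} matters most. In \cite{NSZ} it is reached for all groups only when $k\le2$ and $\nu$ is trivial, because torsion in $\Gamma$ prevents integral cohomology classes from descending to $\Eub\Gamma$. Equivariant line bundles are not subject to this obstruction. Let $\ov M$ denote the covering of $M$ with fundamental group $\pi$.

\begin{theorem}[see Section~\ref{sec:proper}]\label{thm:B}
Let $(M,N)$ be a pair of codimension $k$ such that either
\begin{enumerate}
\item $k=2$, the bundle $\nu$ is oriented, and the $\Z\Gamma$-module $\pi_2M$ is generated by spheres in $M\setminus N$; or
\item $k=3$, the bundle $\nu$ has a spin$^c$ structure, $\pi_2M=0$, and $\HH^3(\ov M,N;\Z)=0$.
\end{enumerate}
Then all of \eqref{eq:main} can be completed in complex K-homology. If $\nu$ is framed, or if $k=3$ and $\nu$ is spin, it can be completed in KO-homology with $2\tau_{M,N}$ in place of $\tau_{M,N}$.
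\end{theorem}

Condition (1) covers the hypotheses of \cite[Theorem~5.11]{NSZ}. Condition (2) holds for every strongly admissible pair with spin$^c$ normal bundle. By Theorem~\ref{thm:A}, there is no such result for $k\ge4$.

Ma, Wang, Xie, Yu and Zhu \cite[Theorem~1.3]{MWXYZ} show in a recent preprint that the fundamental class of a closed spin manifold of positive scalar curvature vanishes in $\KO^\Gamma_*(\Eub\Gamma)$. Together with Theorem~\ref{thm:B}, this gives an analogue of Theorem~\ref{thm:HPS} in codimension three.

\begin{corollary}[see Corollary~\ref{cor:psc}]\label{cor:C}
Let $(M,N)$ be a strongly admissible pair of spin manifolds of codimension three. If $\alpha_\C(N)\neq0$, in particular if $2\alpha(N)\ne0$, then $M$ has no metric of positive scalar curvature.
\end{corollary}

This corollary is the only place where we use \cite{MWXYZ}, and that input is unnecessary if the Baum--Connes assembly map of $\Gamma$ is injective. Neither the factor $2$ nor the bound on the codimension can be removed.

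\begin{theorem}[see Section~\ref{sec:psc}]\label{thm:D}
For all $r\ge k\ge3$ there is a framed pair $(M,N)$ of spin manifolds of codimension $k$ with the following properties:
\begin{enumerate}
\item $\pi_1N\to\pi_1M$ is injective, and $\pi_jM=\pi_jN=0$ for $2\le j\le r$;
\item $M$ is spin null-bordant over $\B\Gamma$ and admits positive scalar curvature;
\item $\alpha(N)\ne0$.
\end{enumerate}
If $k\ge4$ and $p$ is any prime, one can arrange that $\alpha_\C(N)$ is non-zero after localization at $p$. These statements hold for reduced and for maximal group $\Cs$-algebras.
\end{theorem}

So for $k\geq3$, no finite amount of vanishing of homotopy groups produces the KO-transfer sought in \cite{NSZ}, whether on $\B\Gamma$, on $\Eub\Gamma$ or on the group $\Cs$-algebras. The theorem also contradicts the strong relative aspherical conjecture of He \cite{He} in every codimension $k\geq3$. Example~\ref{ex:pi2} is a more elementary counterexample to that conjecture.

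\medskip

The proof of Theorem~\ref{thm:A} rests on identifying a universal obstruction. Put $d=k$ for admissible pairs and $d=k-1$ for strongly admissible ones. Section~\ref{sec:general} shows that the transfer extends once the bottom cell splits off $E\wedge K(\Z,d)$. Section~\ref{sec:real} shows that any class on the bottom cell which dies in $K(\Z,d)$ gives rise to a pair without an extension. Section~\ref{sec:apply} determines the theories $E$ for which there is no such class.

One question remains open. In codimension three we obtain a transfer on the complex K-theory of the group $\Cs$-algebras only if the assembly map of $\Gamma$ is split injective. Such a transfer for all groups would imply that the Rosenberg index of every closed aspherical spin $4$-manifold is non-zero, as one sees by taking for $N$ an essential circle. We do not know how to prove this.

\section{Geometric setup}

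\begin{setup}\label{setup}
Let $(M,N)$ be a pair of codimension $k\ge2$, with $\Gamma$, $\pi$ and $\nu$ as above. Identify the disk bundle $\Dn$ with a tubular neighborhood, and put $\Th=\Dn/\Sn$. Triangulate $M$ so that $\Dn$ and the closure of its complement are subcomplexes.

For a $\pi$-space $Z$ we write $\ov Z=\pi\backslash Z$. We abbreviate $\pi\backslash\wt M$ to $\ov M$, where $\wt M$ is the universal covering. The choice of base points determines a lift $\Dn\subset\ov M$. Let $L_M\subset\wt M$ be the preimage of the complement of its interior. Then $\ov M/\ov L_M=\Th$.

For a framed pair, $\tau_{M,N}$ is induced by the collapse $M_+\to\Th=N_+\wedge S^k$. Projecting further to $S^k$ gives the \emph{Pontryagin--Thom map} $\varphi\colon M\to S^k$.
\end{setup}

Cohomology has integer coefficients unless we specify otherwise. We omit $\Sigma^\infty$ where no confusion is possible.

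\begin{lemma}\label{lem:basic}
Assume Setup~\ref{setup}.
\begin{enumerate}
\item If the pair is framed and admissible, then $\pi_kM$ is generated by spheres in $M\setminus N$.
\item If it is strongly admissible, then $\HH^j(\ov L_M,\Sn)\cong\HH^j(\ov M,N)=0$ for $j\le k$.
\item If it is framed and $h\colon M\to Y$ is any map, then $(h|_N)_*\circ\tau_{M,N}$ is the map
$E_*(M)\to\wt E_*(Y_+\wedge S^k)=E_{*-k}(Y)$ induced by $(h,\varphi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), push spheres in $N$ off along a vector of the framing. In (2), the pair $(\ov M,N)$ is $k$-connected; now use excision. Statement (3) holds because $\Dn$ deformation retracts to $N$.
\end{proof}

\section{General transfer construction}\label{sec:general}

This section carries out the construction of \cite[Section~4]{NSZ} for free actions at the level of spectra. The following finiteness condition, and the cell-by-cell extension in Lemma~\ref{lem:model}, are taken from that paper.

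\begin{definition}
A $\pi$-subcomplex $L$ of a $\Gamma$-CW-complex $Z$ is \emph{cofinite} if each cell of $Z$ lies in $gL$ for all but finitely many $g\pi\in\Gamma/\pi$.
\end{definition}

For proper $Z$, this says that $Z\setminus L$ is $\Gamma$-locally $\pi$-precompact in the sense of \cite{NSZ}. The subcomplex $L_M$ is cofinite, since the sets $\wt M\setminus gL_M$ for different cosets are disjoint. Finite intersections of cofinite subcomplexes are cofinite.

If $L$ is cofinite, every compact subset of $Z$ lies in almost all $gL$. Hence for a $\Gamma$-map $f\colon Z'\to Z$, the largest subcomplex of $Z'$ contained in $f^{-1}(L)$ is cofinite. In the same way, for a $\Gamma$-homotopy there is a cofinite subcomplex of $Z'$ that is mapped into $L$ at all times.

\begin{lemma}\label{lem:res}
For a free $\Gamma$-CW-complex $Z$ and a cofinite subcomplex $L$ there is a stable map
\[\res_L\colon(\Gamma\backslash Z)_+\longrightarrow\ov Z/\ov L .\]
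It is natural for $\Gamma$-maps that respect the subcomplexes. For $(\wt M,L_M)$ it is the collapse $M_+\to\Th$.
\end{lemma}

\begin{proof}
Write $\prod'$ for the weak product, that is, the union of the finite subproducts, formed levelwise for spectra. The quotient maps $Z_+\to Z/gL$ send each finite subcomplex into a finite subproduct. So we have natural equivariant maps of spectra
\[\Sigma^\infty Z_+\longrightarrow{\prod_{g\pi}}'\,\Sigma^\infty(Z/gL)\longleftarrow\bigvee_{g\pi}\Sigma^\infty(Z/gL)=\Sigma^\infty\bigl(\Gamma_+\wedge_\pi Z/L\bigr).\]
The second map is a non-equivariant stable equivalence, because finite wedges and products of spectra agree. It remains a stable equivalence after taking homotopy orbits. The actions on the outer terms are free away from the base point, so their homotopy orbits are $(\Gamma\backslash Z)_+$ and $\ov Z/\ov L$. This defines $\res_L$.

For $(\wt M,L_M)$, the first map already lands in the wedge, and its quotient by $\Gamma$ is the collapse.
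\end{proof}

\begin{lemma}\label{lem:model}
Assume Setup~\ref{setup} and $\pi_jM=0$ for $2\le j<k$. There are a model $\EG\supset\wt M$ and a cofinite subcomplex $L\subset\EG$ with $L\cap\wt M=L_M$ such that:
\begin{enumerate}
\item every class in $\HH^{k-1}(\ov L_M)$ extends to $\ov L$;
\item if $\pi_kM$ is generated by spheres in $M\setminus N$, then every class in $\HH^k(\ov M,\ov L_M)$ extends to $(\ov{\EG},\ov L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Attach free $\Gamma$-cells of dimensions $k+1,k+2,\dots$ to $\wt M$ to make it contractible. Starting from $L_M$, put a new cell into $L$ exactly when its boundary lies in the part of $L$ constructed so far. The boundary of a cell is compact, so $L$ is cofinite by induction on the dimension. The cells of $(\ov L,\ov L_M)$ have dimension at least $k+1$, which gives (1).

In the situation of (2), attach the $(k+1)$-cells along lifts of spheres that miss the interior of $\Dn\subset M$. Then all of these cells belong to $L$. Therefore $\ov{\EG}/\ov L$ is obtained from $\ov M/\ov L_M$ by attaching cells of dimension at least $k+2$.
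\end{proof}

\begin{theorem}\label{thm:universal}
Let $(M,N)$ be a framed pair of codimension $k$. Suppose that it is admissible and put $P=K(\Z,k)$, or suppose that it is strongly admissible and put $P=\Sigma K(\Z,k-1)$. Let $S^k\to P$ be the bottom cell. Then there is a stable map $\B\Gamma_+\to\B\pi_+\wedge P$ whose restriction to $M$ is the composition
\[M_+\longrightarrow N_+\wedge S^k\longrightarrow\B\pi_+\wedge P .\]
\end{theorem}

\begin{proof}
Take $(\EG,L)$ from Lemma~\ref{lem:model}, and note that $\ov{\EG}=\B\pi$. We claim that $\Th\to S^k\to P$ extends to a pointed map $\theta\colon\ov{\EG}/\ov L\to P$. In the admissible case this follows from Lemma~\ref{lem:basic}(1) and Lemma~\ref{lem:model}(2).

In the strongly admissible case put $K=K(\Z,k-1)$. By Lemma~\ref{lem:basic}(2) and Lemma~\ref{lem:model}(1), the map $\Sn=N\times S^{k-1}\to S^{k-1}\to K$ extends to $\ov L$. The cone $CK$ is contractible, so it extends further to a map of pairs $(\ov{\EG},\ov L)\to(CK,K)$. For the same reason, the restriction of this map to $(\Dn,\Sn)$ is homotopic relative to $\Sn$ to the projection onto $(CS^{k-1},S^{k-1})$. Passing to quotients gives $\theta$.

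Now form the composition
\[\B\Gamma_+\xrightarrow{\ \res_L\ }\ov{\EG}/\ov L\xrightarrow{\ \mathrm{diagonal}\ }\B\pi_+\wedge\ov{\EG}/\ov L\xrightarrow{\ 1\wedge\theta\ }\B\pi_+\wedge P .\]
By Lemma~\ref{lem:res}, it has the required restriction to $M$.
\end{proof}

\begin{corollary}\label{cor:sufficient}
The conditions in Theorem~\ref{thm:A} are sufficient.
\end{corollary}

\begin{proof}
Let $d=k$ in the admissible case and $d=k-1$ in the strongly admissible case. By Theorem~\ref{thm:universal}, it is enough to find a left inverse of $E\wedge S^d\to E\wedge K(\Z,d)$. For $d=1$ this map is an equivalence. For $d=2$, multiply by a complex orientation $\CP^\infty\to\Sigma^2E$. An ordinary spectrum is a module over $H\Z$, so for any $d$ we can multiply by the fundamental class $K(\Z,d)\to\Sigma^dH\Z$.
\end{proof}

\section{Transfer for proper actions via line bundles}\label{sec:proper}

We use the equivariant transfer of \cite[Section~4]{NSZ}. Lemma~4.9 and Remark~4.10 of that paper make it available for complex K-homology. Let $Z$ be a proper $\Gamma$-CW-complex, $L$ a cofinite subcomplex and $\theta\in\K^k_\pi(Z,L)$. Restricting cycles and capping with $\theta$ gives a homomorphism
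\[\tau_\theta\colon\K^\Gamma_*(Z)\to\K^\pi_{*-k}(Z)\]
with two properties.
\begin{enumerate}
\item[(T1)] If $f\colon Z'\to Z$ is a cellular $\Gamma$-map taking a cofinite subcomplex $L'$ into $L$, then $f_*\circ\tau_{f^*\theta}=\tau_\theta\circ f_*$. In particular, shrinking $L$ does not change $\tau_\theta$.
\item[(T2)] If $(Z,L)=(\wt M,L_M)$ and $\theta$ is a Thom class of $\nu$, then $\tau_\theta$ is the classical transfer followed by $\K_*(N)\to\K_*(\ov M)$.
\end{enumerate}

Let $\mathcal E$ be the model of $\EG$ with one $n$-simplex for each tuple in $\Gamma^{n+1}$. Let $\Eub\Gamma$ be the simplicial complex of all finite non-empty subsets of $\Gamma$. It becomes a $\Gamma$-CW-complex after barycentric subdivision, and it is also a model of $\Eub\pi$. Let $q\colon\mathcal E\to\Eub\Gamma$ be the affine map which is the identity on vertices.

The next lemma adapts the usual passage from an integral cocycle to transition functions.

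\begin{lemma}\label{lem:line}
Let $\un L\subset\un Z\subset\Eub\Gamma$ be $\pi$-invariant simplicial subcomplexes, where $\un L$ may be empty. Let $b\colon\Gamma^3\to\Z$ be a $\pi$-invariant cochain that is a cocycle on $q^{-1}\un Z$ and vanishes on $q^{-1}\un L$. Then there is a $\pi$-equivariant line bundle $\lambda$ on $\un Z$, equivariantly trivialized over $\un L$, such that the quotient of $q^*\lambda$ has relative first Chern class
\[[b]\in\HH^2\bigl(\ov{q^{-1}\un Z},\ov{q^{-1}\un L}\bigr).\]
\end{lemma}

\begin{proof}
Write $\ee(t)$ for the complex exponential of period one. If $x=\sum_\eta t_\eta\eta$ lies in a simplex of $\un Z$ having $\gamma$ and $\gamma'$ among its vertices, put
\[f_{\gamma\gamma'}(x)=\sum_\eta t_\eta\,b(\gamma,\gamma',\eta).\]
Averaging the identity $\delta b(\gamma,\gamma',\gamma'',\eta)=0$ with the weights $t_\eta$ gives
\[f_{\gamma\gamma'}+f_{\gamma'\gamma''}-f_{\gamma\gamma''}=b(\gamma,\gamma',\gamma'')\in\Z\]
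on every simplex containing these three vertices. Hence there is a line bundle $\lambda$ with a frame $e_\gamma$ over the star of each vertex, such that $e_{\gamma'}=\ee(f_{\gamma\gamma'})e_\gamma$. Since $b$ is invariant, the rule $g\cdot e_\gamma(x)=e_{g\gamma}(gx)$ lifts the action of $\pi$ to $\lambda$. On a simplex of $\un L$, the frames of all its vertices coincide. They define the trivialization.

Define an invariant section of $q^*\lambda$ over the $1$-skeleton by the formula $\ee(tf_{\gamma_0\gamma_1})e_{\gamma_0}$ on the edge $(\gamma_0,\gamma_1)$ with parameter $t\in[0,1]$. It equals $e_\gamma$ at the vertex $\gamma$, and it agrees with the trivialization over $q^{-1}\un L$.

We compute its winding number around a triangle $(\gamma_0,\gamma_1,\gamma_2)$ in the frame $e_{\gamma_0}$. Abbreviate $b_{ijl}=b(\gamma_i,\gamma_j,\gamma_l)$. Along the edge $01$ the phase goes from $0$ to $b_{011}$. Along $12$ it continues from $b_{011}$ to $b_{012}+b_{122}$. Along $02$ it goes from $0$ to $b_{022}$. The winding number is thus $b_{012}+b_{122}-b_{022}$. This equals $b_{012}$, because $\delta b(\gamma_0,\gamma_1,\gamma_2,\gamma_2)=0$. So $b$ is the obstruction cocycle of the section, and it represents the Chern class.
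\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $(\EG,L)$ from Lemma~\ref{lem:model}. We use Bott periodicity without comment.

\emph{Step 1: the Thom class comes from a line bundle.}
For $k=2$, let $\lambda_M$ be the line bundle on $\ov M$, trivialized over $\ov L_M$, whose relative Chern class is the ordinary Thom class. The K-theory Thom class is $\theta_M=[\lambda_M]-1$. By Lemma~\ref{lem:model}(2), $c_1(\lambda_M)$ extends to a class $w\in\HH^2(\ov{\EG},\ov L)$.

For $k=3$, Clifford multiplication splits the pullback of the spinor bundle of $\nu$ to $\Sn$ into two line bundles. The Thom class is the coboundary of one of them, say $\lambda_0$. Since $\HH^3(\ov L_M,\Sn)\cong\HH^3(\ov M,N)=0$, the bundle $\lambda_0$ extends to a line bundle $\lambda_M$ on $\ov L_M$. By excision, the Thom class is $\theta_M=\delta[\lambda_M]\in\K^3(\ov M,\ov L_M)$. By Lemma~\ref{lem:model}(1), $c_1(\lambda_M)$ extends to a class $w\in\HH^2(\ov L)$.

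\emph{Step 2: a class on $\Eub\Gamma$.}
Choose a $\Gamma$-homotopy equivalence $a\colon\mathcal E\to\EG$ and a cofinite subcomplex $L'\subset\mathcal E$ with $a(L')\subset L$. Represent $a^*w$ by a $\pi$-invariant cochain $b$. For $k=2$ it is a cocycle on $\mathcal E$ that vanishes on $L'$. For $k=3$ it is a cocycle on $L'$, which we extend by zero to a cochain on $\mathcal E$.

Let $\un L\subset\Eub\Gamma$ consist of the finite sets $\sigma$ such that every tuple in $\sigma^4$ is a simplex of $L'$. Since $\sigma^4$ is finite and $L'$ is cofinite, $\un L$ is cofinite. The $3$-skeleton of $q^{-1}\un L$ lies in $L'$. We may therefore apply Lemma~\ref{lem:line}, to the pair $(\Eub\Gamma,\un L)$ if $k=2$ and to $(\un L,\emptyset)$ if $k=3$. With the resulting bundle $\lambda$, define $\theta\in\K^k_\pi(\Eub\Gamma,\un L)$ by
\[\theta=[\lambda]-1\quad(k=2),\qquad\theta=\delta[\lambda]\quad(k=3).\]

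\emph{Step 3: comparison.}
Let $j\colon\wt M\to\mathcal E$ be a cellular $\Gamma$-map, and choose a $\Gamma$-homotopy from $aj$ to the inclusion $\wt M\subset\EG$. There is a cofinite subcomplex $L''\subset L_M$ which $j$ maps into $L'\cap q^{-1}\un L$ and which the homotopy keeps inside $L$. Then the quotient of $(qj)^*\lambda$ has the same Chern class as $\lambda_M$. This holds in $\HH^2(\ov M,\ov{L''})$ for $k=2$, and in $\HH^2(\ov{L''})$ for $k=3$. The Chern class classifies line bundles, also relative to a trivialization. Hence $(qj)^*\theta$ and $\theta_M$ agree in $\K^k_\pi(\wt M,L'')$. By (T1) and (T2), the maps $\tau_{q^*\theta}$ and $\tau_\theta$ complete \eqref{eq:main}.

Finally, suppose that $\nu$ is framed, or that $k=3$ and $\nu$ is spin. Then $\theta_M$ is the complexification of the KO-Thom class, so the classical transfers commute with complexification $c$. Realification $\rho$ satisfies $\rho c=2$. Precomposing the two maps just constructed with $c$ and postcomposing with $\rho$ proves the last assertion.
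\end{proof}

Suppose that the complex assembly map $\mu^\Gamma$ has a left inverse $\ell$. Then $\mu^\pi\circ\tau_\theta\circ\ell$ is a transfer $\K_*(\Cs\Gamma)\to\K_{*-k}(\Cs\pi)$ compatible with \eqref{eq:main}.

\begin{corollary}\label{cor:psc}
In the situation of Theorem~\ref{thm:B}, let $M$ be spin and give $N$ the induced spin$^c$ structure. If $M$ has positive scalar curvature, then the fundamental class of $N$ vanishes in $\K^\pi_*(\Eub\pi)$, and so does its index in $\K_*(\Cs\pi)$.
\end{corollary}

\begin{proof}
The fundamental class of $M$ vanishes in $\K^\Gamma_*(\Eub\Gamma)$ by \cite[Theorem~1.3]{MWXYZ}. If $\mu^\Gamma$ is injective, this follows already from $\alpha_\C(M)=0$. The classical transfer takes $[M]$ to $[N]$, so Theorem~\ref{thm:B} applies.
\end{proof}

Corollary~\ref{cor:C} follows from this and Lemma~\ref{lem:basic}(2), since $2\alpha(N)$ is the realification of $\alpha_\C(N)$.

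\begin{example}\label{ex:pi2}
The hypothesis $\pi_2M=0$ cannot be omitted for $k=3$. Let $F$ be a closed $3$-connected $8$-manifold with $\hat A(F)\neq0$. Then $M=S^2\times F\times S^1$ has positive scalar curvature. It contains the framed submanifold $\mathrm{pt}\times F\times\mathrm{pt}$. It also contains a disjoint framed copy of $S^2\times S^6$, where $S^6$ lies in a small ball of $F\times S^1$. Joining them by a tube gives a framed submanifold $N\cong F\#(S^2\times S^6)$ of codimension three. The inclusion is bijective on $\pi_2$ and surjective on $\pi_3$, so $(\ov M,N)$ is $3$-connected. But $\hat A(N)\ne0$.
\end{example}

The hypothesis $\HH^3(\ov M,N)=0$ cannot be omitted either; see Example~\ref{ex:adm}.

\section{Realizing the obstruction by submanifolds}\label{sec:real}

The following notion of purity is familiar from the study of phantom maps; compare \cite{CS}. We write $\Sph$ for the sphere spectrum and $D$ for Spanier--Whitehead duality.

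\begin{definition}
A map of spectra $\Sph\to R$ is \emph{$E$-pure} if $E_*(Y)\to E_*(Y\wedge R)$ is injective for all finite spectra $Y$. A pointed complex $P$ with a given subcomplex $S^d$ is \emph{$E$-pure} if $\Sph\to\Sigma^{-d}\Sigma^\infty P$ is.
\end{definition}

By passing to colimits, the injectivity then holds for all spectra $Y$. It suffices to test it on finite pointed complexes.

\begin{lemma}\label{lem:pure}\leavevmode
\begin{enumerate}
\item Let $\Sph\to R_0\to R$ be an $E$-pure composition with $R_0$ finite. Then every map from a finite spectrum $F$ to $E$ extends over $F\wedge R_0$.
\item Let $E$ be a ring spectrum and suppose that $P$ is not $E$-pure. Then there are a finite subcomplex $S^d\subset Q\subset P$, a finite pointed complex $Y$, and a stable homotopy class of $Y\wedge S^d$ which vanishes in $Y\wedge Q$ but has non-zero image in $\wt E_*(Y\wedge S^d)$.
\end{enumerate}
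\end{lemma}

\begin{proof}
(1) Let $J$ be the fiber of $\Sph\to R_0$. The obstruction to extending is the composition $F\wedge J\to F\to E$, an element of $E_0(D(F\wedge J))$. Its image in $E_0(D(F\wedge J)\wedge R)$ factors through the null map $F\wedge J\to F\wedge R$. So the obstruction vanishes by purity.

(2) An extension of the unit $S^d\to\Sigma^dE$ over $Q$ gives a left inverse of $E\wedge S^d\to E\wedge Q$. If such extensions existed for all finite $Q$, then $P$ would be $E$-pure. So choose $Q$ without an extension, and let $J$ be the stable fiber of $S^d\to Q$. The composition $J\to S^d\to\Sigma^dE$ is non-zero. Thus the adjoint $\Sph\to DJ\wedge S^d$ of $J\to S^d$ is non-zero in $E$-homology, and it vanishes in $DJ\wedge Q$. Take for $Y$ a finite complex representing a suspension of $DJ$.
\end{proof}

A space has \emph{finite type} if it is homotopy equivalent to a CW-complex with finite skeleta. Connected simple spaces with finitely generated homotopy groups have finite type. So does the total space of a fibration whose base and fiber have finite type.

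\begin{lemma}\label{lem:surgery}
Let $A$ and $C$ be connected CW-complexes with finite skeleta, and let $W=(A\times D^k)\cup C$ be glued along a map $A\times S^{k-1}\to C$. Let $s\ge2$ and $m-k\ge2s$. Every class in the framed bordism group $\Omega^\fr_m(W)$ has a representative $g\colon M\to W$ such that:
\begin{enumerate}
\item $N=g^{-1}(A\times0)$ is a framed submanifold of codimension $k$, whose Pontryagin--Thom map is the composition of $g$ with $W\to W/C\to S^k$;
\item the maps $N\to A$ and $M\to W$ are $s$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
By transversality, choose a representative $M=(N\times D^k)\cup U$ such that $g=g|_N\times\mathrm{id}$ on the first piece and $g(U)\subset C$. Surgery below the middle dimension \cite[Theorem~1.2]{Wa} gives a framed bordism $V$ over $A$ from $N$ to a manifold $N'$ for which $N'\to A$ is $s$-connected.

Attach $V\times D^k$ to $M\times[0,1]$ along $N\times D^k\times\{1\}$. This is a framed bordism over $W$ from $M$ to $(N'\times D^k)\cup U'$, where $U'=U\cup(V\times S^{k-1})$ maps to $C$. Further surgeries in the interior of $U'$ make $U'\to C$ $s$-connected. The resulting map to $W$ is a homotopy pushout of $s$-connected maps, hence $s$-connected.
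\end{proof}

Let $W_0$ be connected and of finite type, and let $f\colon W_0\to S^d$ be a map with $d\geq2$. We apply the lemma to two decompositions.

\medskip\noindent
\textbf{(I)} Let $k=d$, and suppose that the homotopy fiber $A$ of $f$ is connected and of finite type. A fibration over a hemisphere is fiber homotopically trivial. Hence $W_0\simeq W=(A\times D^d)\cup A$, and the collapse $W\to S^d$ corresponds to $f$.

\medskip\noindent
\textbf{(II)} Let $k=d+1$ and $A=W_0$. Form $W$ by attaching $W_0\times[0,1]$ to $W_0\times D^{d+1}$ through
\[(w,0)\sim(w,f(w)),\qquad(w,1)\sim(w,*),\]
where $*\in S^d$ is the base point. Let $C$ be the union of $W_0\times S^d$ and $W_0\times[0,1]$. Collapsing the disks is a homotopy equivalence $W\to W_0\times S^1$, under which $A\times0$ becomes a fiber $W_0\times\mathrm{pt}$.

A homotopy inverse sends $w\times S^1$ to the loop that runs radially from $0$ to $f(w)$, then along the interval, and then radially from $*$ back to $0$. Identify $D^{d+1}/S^d$ up to homotopy with $S^d\wedge S^1$ by collapsing the radius through $*$. We see that $W\to S^{d+1}$ corresponds, up to orientation, to
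\[W_0\times S^1\to S^d\wedge S^1,\qquad(w,t)\mapsto f(w)\wedge t .\]

\medskip

To choose $W_0$ we use Leary's version \cite[Theorem~A]{Le} of the Kan--Thurston theorem \cite{KT}. For every finite simplicial complex, it provides a map from a finite locally CAT(0) cubical complex which is a homology isomorphism for all local coefficients on the target. Such a map has acyclic homotopy fibers \cite{HH}. It and all its homotopy pullbacks therefore induce isomorphisms in every homology theory.

For $r\ge d\ge2$, let $P_rS^d$ be the $r$-th Postnikov section of $S^d$. We build it from $S^d$ by attaching cells of dimension at least $r+2$, finitely many in each dimension. In particular, $P_dS^d=K(\Z,d)$.

\begin{theorem}\label{thm:real}
Let $r\ge d\ge2$, and let $E$ be a spectrum such that $P_rS^d$ is not $E$-pure. Then there are framed pairs $(M,N)$ of both of the following kinds.
\begin{enumerate}
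\item[\upshape(I)] The codimension is $d$, and $\pi_jM=0$ for $2\le j\le r$. The map $\pi_1N\to\pi_1M$ is surjective, and bijective if $d\ge3$.
\item[\upshape(II)] The codimension is $d+1$, and $\pi_jM=\pi_jN=0$ for $2\le j\le r$. The inclusion is injective on $\pi_1$ and surjective on $\pi_{r+1}$.
\end{enumerate}
In each case, $\pi$ is the fundamental group of a finite locally CAT(0) cubical complex, and there is a class $y\in E_*(M)$ which vanishes in $E_*(\B\Gamma)$ while $\tau_{M,N}(y)$ is non-zero in $E_*(\B\pi)$.

If $E$ is a ring spectrum, one can take $M$ stably framed, of dimension at least five and framed null-bordant over $\B\Gamma$, with $y$ its fundamental class.
\end{theorem}

Pairs of kind (I) are admissible, and pairs of kind (II) are strongly admissible.

\begin{proof}
Choose a finite subcomplex $S^d\subset Q\subset P_rS^d$, a finite pointed complex $Y$, and a class $0\ne x\in\wt E_n(Y\wedge S^d)$ that vanishes in $Y\wedge Q$. After suspending $Y$, we may assume that $Y$ is connected and that $n\ge d+2r+4$.

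Let $B\to Y\times Q$ be an acyclic map from a finite locally CAT(0) cubical complex. In particular, $B$ is aspherical. Form the homotopy pullback
\[\begin{tikzcd}
W_0\ar[r,"{(h,f)}"]\ar[d]&Y\times S^d\ar[d]\\
B\ar[r]&Y\times Q .
\end{tikzcd}\]
The homotopy fiber of $W_0\to B$ is that of $S^d\to Q$, which is $r$-connected and of finite type. Thus $W_0$ has finite type, $\pi_1W_0=\pi_1B$, and $\pi_jW_0=0$ for $2\le j\le r$.

The homotopy fiber of $f$ is that of $B\to Q$, so it fibers over $B$ with fiber $\Omega Q$. It is therefore connected and of finite type. Its fundamental group surjects onto $\pi_1B$, and does so bijectively if $d\ge3$.

A product of pointed complexes splits stably into the two factors and their smash product. So there is a unique class in $E_n(Y\times S^d)$ which maps to $x$ in the smash product and to zero in both factors. Its image in $E_n(Y\times Q)$ is zero, because all three components vanish. The horizontal maps in the square are $E$-homology isomorphisms. We obtain a class $y_0\in E_n(W_0)$ such that
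\begin{equation}\label{eq:y0}
y_0\mapsto0\in E_n(B),\qquad(h,f)_*y_0\ne0\in\wt E_n(Y_+\wedge S^d).
\end{equation}

Let $W$ be given by (I) or (II). In case (I), put $y_W=y_0$. In case (II), put $y_W=y_0\times[S^1]$, where $[S^1]$ is the canonical generator of the reduced stable homotopy of $S^1$. Choose $s\ge r+2$ such that $y_W$ is supported on the $s$-skeleton of $W$. Apply Lemma~\ref{lem:surgery} to the zero class in a sufficiently high dimension. The $s$-skeleton of $W$ lifts to $M$ up to homotopy, so $y_W$ lifts to a class $y\in E_*(M)$.

The statements on homotopy groups follow from the $s$-connectivity of $N\to A$ and $M\to W$. We have $\B\pi=B$ in both cases. Moreover, $\B\Gamma=B$ in case (I) and $\B\Gamma=B\times S^1$ in case (II). By \eqref{eq:y0}, the class $y$ vanishes in $E_*(\B\Gamma)$.

Consider the composition $M\to W\to W_0\xrightarrow{h}Y$. By Lemma~\ref{lem:basic}(3) and our description of the Pontryagin--Thom maps, it takes $\tau_{M,N}(y)$ to $\pm(h,f)_*y_0\ne0$, up to the suspension isomorphisms. Its restriction to $N$ factors up to homotopy through $N\to B=\B\pi$. Hence $\tau_{M,N}(y)$ is non-zero in $E_*(\B\pi)$.

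If $E$ is a ring spectrum, choose $x$ to be the image of a stable homotopy class as in Lemma~\ref{lem:pure}(2). The same construction in stable homotopy gives a class $z\in\Omega^\fr_*(W)$ that lifts $y_W$ and vanishes in $\Omega^\fr_*(\B\Gamma)$. Its degree minus the codimension is $n-d\ge2(r+2)$. So we can apply Lemma~\ref{lem:surgery} to $z$ with $s=r+2$, and take $y=[M]$.
\end{proof}

\section{Applying the realization theorem}\label{sec:apply}

Suppose that the transfer extends for all admissible framed pairs of codimension $d\geq2$, or for all strongly admissible framed pairs of codimension $d+1$. Theorem~\ref{thm:real} with $r=d$ shows that $K(\Z,d)$ is $E$-pure. Propositions~\ref{prop:two} and~\ref{prop:three} below therefore complete the proof of Theorem~\ref{thm:A}.

\subsection{Complex orientable theories}

\begin{proposition}\label{prop:two}
If $E$ is a ring spectrum and $K(\Z,2)$ is $E$-pure, then $E$ is complex orientable.
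\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pure}(1), the suspended unit in $\wt E^2(\CP^1)$ extends to $\CP^{n+1}$ for each $n$. The powers of such an extension give bases of $E^*(\CP^{n+1})$ and $E^*(\CP^n)$ over the coefficient ring; compare \cite[Part~II, Lemma~2.5]{Ad}. Hence all restriction maps $\wt E^2(\CP^{n+1})\to\wt E^2(\CP^n)$ are surjective. We can thus choose the extensions compatibly, and the Milnor exact sequence provides a class on $\CP^\infty$.
\end{proof}

\subsection{Ordinary theories}

Write $H=H\Z$ and $X=\Sigma^{-3}\Sigma^\infty K(\Z,3)$. The unit of $H$ factors as $\Sph\to X\to H$. We use two classical computations.

First, the algebra $\HH_*(H;\F_p)$ has a generating set with one element in each of the degrees $2p^i-2$ and $2p^i-1$, $i\ge1$, if $p$ is odd. For $p=2$ the degrees are $2$ and $2^{i+1}-1$, $i\ge1$. This is the standard description as a subalgebra of the dual Steenrod algebra \cite{Mi}.

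Second, $\HH_j(H;\Z)$ is a direct sum of groups of prime order for $j>0$ \cite{Ca}. Hence there is an equivalence of $H$-modules
\begin{equation}\label{eq:HH}
H\wedge H\simeq H\vee\bigvee_a\Sigma^{j_a}H\wedge\Sph/p_a ,
\end{equation}
with $j_a>0$ and $p_a$ prime, in which the first summand is given by the unit.

\begin{lemma}\label{lem:surj}
For every $j\ge0$ and every cyclic group $G$, the product map $X^{\wedge(j+1)}\to H$ is surjective on $\HH_j(-;G)$.
\end{lemma}

\begin{proof}
Fix a prime $p$ and let $\iota\in\HH^0(H;\F_p)$ be the fundamental class. For $i\ge1$, consider the Milnor primitives $Q_i$ of degree $2p^i-1$. For odd $p$, consider also the primitives $P^{\Delta_i}$ of degree $2p^i-2$; for $p=2$, consider also $Sq^2$. Each of these operations $\Theta$ satisfies
\[\Theta(\iota\otimes\iota)=\Theta\iota\otimes\iota+\iota\otimes\Theta\iota ,\]
where for $Sq^2$ we use $Sq^1\iota=0$. So $\Theta\iota$ vanishes on the decomposable elements of $\HH_*(H;\F_p)$.

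Each $\Theta$ acts non-trivially on the reduction of some integral class of degree three. Indeed, let $u,v$ be the generators of $\HH^1(\B\Z/p\times\B\Z/p;\F_p)$, and let $\beta$ be the Bockstein. Then
\[Q_i\beta(uv)=\beta u\,(\beta v)^{p^i}-(\beta u)^{p^i}\beta v\neq0 .\]
For the generator $tz\in\HH^3(S^1\times\CP^\infty)$, we have $P^{\Delta_i}(tz)=tz^{p^i}$ and $Sq^2(tz)=tz^2$.

Therefore $\Theta\iota$ is non-zero on $X$. So the image of $\HH_*(X;\F_p)$ contains an indecomposable element in the degree of each generator. It thus generates the algebra $\HH_*(H;\F_p)$, and it contains $1$. Consequently $X^{\wedge(j+1)}\to H$ is surjective on mod $p$ homology in degrees up to $j+1$.

By duality, the $H$-linear maps $\Sigma^lH\wedge\Sph/p\to H\wedge Z$ correspond to the elements of $\HH_{l+1}(Z;\F_p)$, naturally in the spectrum $Z$. Hence the inclusions of all summands of \eqref{eq:HH} with $j_a\le j$ lift $H$-linearly to $H\wedge X^{\wedge(j+1)}$. So does the first summand. These summands account for all of $\HH_j(H;G)$.
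\end{proof}

The next argument is in the spirit of the classical splitting criteria for ring spectra; see \cite[Section~II.7]{Ru}. Here purity takes the place of a multiplication, and no boundedness or finiteness is assumed.

\begin{proposition}\label{prop:three}
Let $E$ be any spectrum and $d\ge3$. If $K(\Z,d)$ is $E$-pure, then $E$ is ordinary.
\end{proposition}

\begin{proof}
The bottom cell of $K(\Z,d)$ factors through $\Sigma^{d-3}K(\Z,3)$, so $\Sph\to X$ is $E$-pure. By iteration, $\Sph\to X^{\wedge n}$ is $E$-pure for all $n$.

\emph{Step 1: the Hurewicz map of $E$ is injective.}
Let $E_{\ge a}$ be the $(a-1)$-connected cover. We claim that
\begin{equation}\label{eq:onto}
\HH_*(E_{\ge a})\longrightarrow\HH_*(\Sigma^aH\pi_aE)
\end{equation}
is surjective. After a shift we may assume $a=0$. Homology commutes with filtered colimits and sums. So it is enough to hit the image of $\HH_j(HG)$, for each $j$ and each cyclic subgroup $G\subset\pi_0E$.

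Realize the inclusion of $G$ by a map $F\to E$ from a finite Moore spectrum. Let $R_0$ be the $(j+1)$-skeleton of $X^{\wedge(j+1)}$. By Lemma~\ref{lem:pure}(1), our map extends to $F\wedge R_0\to E$. The source is connective, so the extension lifts to $E_{\ge0}$. Its composition with $E_{\ge0}\to H\pi_0E$ is homotopic to
\[F\wedge R_0\longrightarrow F\wedge H=HG\longrightarrow H\pi_0E,\]
since both maps induce the same homomorphism on $\pi_0(F\wedge R_0)=G$. The first arrow is surjective on $\HH_j$ by Lemma~\ref{lem:surj}. This proves the claim.

By \eqref{eq:onto} and the long exact sequence, all maps $\HH_*(E_{\ge a+1})\to\HH_*(E_{\ge a})$ are injective. Hence $\pi_nE=\HH_n(E_{\ge n})$ injects into the colimit of the groups $\HH_n(E_{\ge a})$ as $a\to-\infty$. That colimit is $\HH_n(E)$.

\emph{Step 2: the Hurewicz map is split injective.}
For every spectrum $Y$, the spectrum $E\wedge Y$ satisfies the same hypothesis as $E$. So its Hurewicz map is injective too. Taking $Y=\Sph/m$ shows that $\pi_n(E)/m\to\HH_n(E)/m$ is injective for all $m$. Thus $\pi_nE$ is a pure subgroup of $\HH_n(E)$.

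Now let $Y$ be the cofiber of $\Sph\to H$. By Step 1, $\HH_n(E)/\pi_nE\cong\pi_n(E\wedge Y)$, and this group embeds in $\pi_n(E\wedge Y\wedge H)$. By \eqref{eq:HH}, $Y\wedge H$ is a wedge of spectra $\Sigma^{j_a}H\F_{p_a}$. So $\HH_n(E)/\pi_nE$ is a direct sum of groups of prime order. A pure subgroup whose quotient is a direct sum of cyclic groups is a direct summand \cite[Theorem~28.2]{Fu}.

Finally, we apply Moore's classical argument. By the universal coefficient theorem, a retraction $\HH_n(E)\to\pi_nE$ is induced by a map $E\to\Sigma^nH\pi_nE$, and this map is the identity on $\pi_n$. Together these maps give an equivalence from $E$ to $\prod_n\Sigma^nH\pi_nE\simeq\bigvee_n\Sigma^nH\pi_nE$.
\end{proof}

\subsection{Positive scalar curvature}\label{sec:psc}

To make arbitrarily many homotopy groups vanish, we need the failure of purity for all Postnikov sections.

\begin{lemma}\label{lem:K}
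Let $r\ge\max(d,3)$. If $d\ge3$, then $P_rS^d$ is not $\K_{(p)}$-pure for any prime $p$. If $d=2$, then $P_rS^d$ is not $\KO$-pure.
\end{lemma}

\begin{proof}
For $j\ge3$ and finitely generated $G$, the reduced mod $p$ K-homology of $K(G,j)$ vanishes \cite{AH,RW}. By induction over the Postnikov tower, the same holds for $P_rS^3$.

For $d\ge3$, obstruction theory extends $S^d\to P_rS^d$ over $\Sigma^{d-3}P_rS^3$. So the mod $p$ fundamental class of $S^d$ vanishes in $P_rS^d$. Purity therefore fails for $Y=\Sph/p$.

For $d=2$, recall that $\K$ is the cofiber of multiplication by the nilpotent element $\eta$ on $\KO$. It follows that $\wt\KO_*(P_rS^3;\Z/2)=0$ as well. The Hopf map sends the fundamental class of $S^3$ to the generator of $\wt\KO_3(S^2)=\Z/2$, whose reduction mod $2$ is non-zero. The Hopf map extends to $P_rS^3\to P_rS^2$, so this reduction vanishes in $P_rS^2$.
\end{proof}

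\begin{proof}[Proof of Theorem~\ref{thm:D}]
Apply Theorem~\ref{thm:real}(II) with $d=k-1$, taking $E=\KO$ if $k=3$ and $E=\K_{(p)}$ if $k\ge4$. Lemma~\ref{lem:K} verifies its hypothesis. We obtain a framed pair of stably framed, hence spin, manifolds satisfying (1).

The manifold $M$ has dimension at least five and is spin null-bordant over $\B\Gamma$. It admits positive scalar curvature by the bordism theorem \cite{GL80}, \cite[Theorem~4.1]{RS}. This is (2).

The fundamental class of $N$ is non-zero in $E_*(\B\pi)$. The group $\pi$ is torsion-free and acts properly on a CAT(0) cubical complex, so it has the Haagerup property \cite{NR}. By \cite{HK}, its reduced assembly map is bijective, and by \cite{Sc} this also holds in real K-theory. It follows that the maximal assembly maps are injective too. Thus $\alpha(N)\neq0$ for $k=3$. For $k\ge4$, the class $\alpha_\C(N)$ is non-zero after localization at $p$, and in particular $\alpha(N)\ne0$.
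\end{proof}

\begin{example}\label{ex:adm}
Use kind (I) in the same argument, with $d=3$ and $E=\K_{(p)}$. This gives a framed pair of spin manifolds of codimension three with $\pi_1N\cong\pi_1M$ and $\pi_jM=0$ for $2\le j\le r$, such that $M$ has positive scalar curvature and $\alpha_\C(N)\ne0$. So Corollary~\ref{cor:C} fails without the hypothesis $\pi_2N=0$, and Theorem~\ref{thm:B}(2) fails without the hypothesis $\HH^3(\ov M,N)=0$.
\end{example}

\end{document}
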